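\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\wt}{\operatorname{wt}}

\title[The identities of Capparelli and Primc]{A short proof of Dousse's relation between the identities of Capparelli and Primc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse proved that the generating functions for Capparelli's and Primc's coloured partitions with parts at most $k$ differ by a factor $(cq;q)_k$, once two of Primc's colours are identified. We read this theorem, and its bijective form, from a table with five columns which lists the ways to colour the parts of one given size. We also show that the factor comes from merging vertices in a graph.
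\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Historical background}
A \emph{partition} is a finite non-increasing sequence of positive integers, called its \emph{parts}, and its \emph{weight} is their sum. For $n$ a non-negative integer or $\infty$, we write
$$(z;q)_n := \prod_{j=0}^{n-1}(1-zq^j).$$

Since Lepowsky and Wilson \cite{LW} interpreted the Rogers--Ramanujan identities in terms of vertex operators, affine Lie algebras have produced many partition identities. Those of Capparelli \cite{Cap} and Primc \cite{Pri} were found by different methods, and Dousse \cite{Dou} later discovered that they are closely related. Our aim is to give a short proof of her theorem.

Both identities concern coloured partitions. We denote by $m_x$ the positive integer $m$ in colour $x$, and call $m$ its \emph{size}. Given a matrix $M$ indexed by colours, a finite sequence of coloured integers \emph{satisfies the difference conditions $M$} if
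$$m-m' \geq M(x,y) \quad \text{whenever $m_x$ is immediately followed by $m'_y$.}$$
For such a sequence $\lambda$, possibly empty, let $\wt(\lambda)$ be the product of the monomials $xq^m$ over its parts $m_x$, where the colours are treated as commuting variables.

\subsection{Capparelli's identity}
Capparelli's identity arose from the level $3$ modules of $A_2^{(2)}$ and was first proved by Andrews \cite{And}. Alladi, Andrews and Gordon \cite{AAG} refined it by the method of weighted words. In the notation of \cite{Dou}, their result concerns the set $\mathcal{C}$ of partitions in three colours satisfying the difference conditions
$$C=\bordermatrix{ & a & c & d \cr a & 2 & 2 & 2 \cr c & 1 & 1 & 2 \cr d & 0 & 1 & 2}.$$

\begin{theorem}[Alladi--Andrews--Gordon]
\label{th:capa}
When $c=1$,
$$\sum_{\lambda \in \mathcal{C}} \wt(\lambda) = (-q;q)_{\infty}(-aq;q^2)_{\infty}(-dq;q^2)_{\infty}.$$
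\end{theorem}

Capparelli's original statement is the specialisation $(q,a,d) \to (q^3,q^{-1},q)$.

\subsection{Primc's identity}
Primc's identity arose from a perfect crystal of $A_1^{(1)}$. It concerns the set $\mathcal{P}$ of partitions in four colours satisfying the difference conditions
$$P=\bordermatrix{ & a & b & c & d \cr a & 2&1&2&2 \cr b &1&0&1&1 \cr c &0&1&0&2 \cr d&0&1&0&2}.$$
Its weighted words form was found in \cite{DL}.

\begin{theorem}[Dousse--Lovejoy]
\label{th:primc}
When $b=1$,
$$\sum_{\nu \in \mathcal{P}} \wt(\nu) = \frac{(-aq;q^2)_{\infty}(-dq;q^2)_{\infty}}{(q;q)_{\infty}(cq;q^2)_{\infty}}.$$
\end{theorem}

The definitions in \cite{Dou} also ask that the parts be non-increasing for the order $1_a<1_b<1_c<1_d<2_a<\cdots$. This is automatic, because neither matrix has a zero above its diagonal.

\subsection{Statement of results}
Let $\mathcal{C}_k$ and $\mathcal{P}_k$ consist of the partitions in $\mathcal{C}$ and $\mathcal{P}$ whose parts all have size at most $k$, and put
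$$G^C_k(q;a,c,d) := \sum_{\lambda \in \mathcal{C}_k} \wt(\lambda), \qquad G^P_k(q;a,b,c,d) := \sum_{\nu \in \mathcal{P}_k} \wt(\nu).$$
The main theorem of \cite{Dou} is the following.

\begin{theorem}[Dousse]
\label{th:main}
For every $k \geq 1$,
$$G^P_k(q;a,c,c,d) = \frac{G^C_k(q;a,c,d)}{(cq;q)_k}.$$
\end{theorem}

Letting $k \to \infty$ and using Euler's identity $(-q;q)_\infty = 1/(q;q^2)_\infty$, we see that Theorem \ref{th:capa} is equivalent to the case $c=1$ of Theorem \ref{th:primc}. Dousse also established a bijective form of her result.

\begin{theorem}[Dousse, combinatorial version]
\label{th:comb}
For every $k \geq 1$, there is a bijection $(\lambda,\mu) \mapsto \nu$ onto $\mathcal{P}_k$ from the set of pairs in which $\lambda \in \mathcal{C}_k$ and $\mu$ is an ordinary partition into parts at most $k$, coloured $c$. It preserves the multiset of part sizes and the parts coloured $a$ or $d$. In particular it preserves the weight, the largest size, and the number of parts coloured $b$ or $c$.
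\end{theorem}

Two proofs are given in \cite{Dou}. The first eliminates unknowns from two systems of recurrences, and compares the resulting recurrences of order three with an auxiliary sequence. The second is a bijection built in stages, whose intermediate partitions are described by two further matrices and seven side conditions. Dousse and Konan extended the bijection to $n^2$ colours in \cite{DK1}, and to a more general setting in \cite{DK2}. Their constructions also proceed in stages, removing in turn the parts of one colour, certain repeated parts, and the parts lying in forbidden patterns.

We instead group the parts by size. This is the classical description of a partition by its frequencies; see \cite{Bar} for a recent use of it with coloured partitions. Our observation is that $\mathcal{C}$ and $\mathcal{P}$ then have \emph{the same} description, except that $\mathcal{P}$ has one extra unconstrained exponent at each size. No recurrence or intermediate family of partitions is needed, and there is no inverse map to verify. The correspondence we obtain coincides with the composite of Dousse's stages, so what is new is the proof and not the map.

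The argument uses no earlier result, and it allows $b$ and $c$ to be kept distinct. Let $S(\lambda)$ be the set of sizes occurring in $\lambda$.

\begin{theorem}
\label{th:four}
For every $k \geq 1$,
$$G^P_k(q;a,b,c,d) = \sum_{\lambda \in \mathcal{C}_k} \wt(\lambda) \prod_{m \in S(\lambda)} \frac{1}{1-cq^m} \prod_{\substack{1 \leq m \leq k \\ m \notin S(\lambda)}} \frac{1}{1-bq^m}.$$
\end{theorem}

Section \ref{sec:proof} contains the complete proof of Theorems \ref{th:main}--\ref{th:four}. Section \ref{sec:merge} is a complement, in which we discuss the origin of the factor $(cq;q)_k$.

\section{Proof of Theorems \ref{th:main}--\ref{th:four}}
\label{sec:proof}

Let $M$ be $C$ or $P$. Encode a coloured partition with parts of size at most $k$ by the words $w_1,\dots,w_k$, where $w_m$ lists from left to right the colours of the parts of size $m$. All entries of $M$ are $0$, $1$ or $2$, so the difference conditions say exactly that:
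\begin{enumerate}
\item[(A)] if $x$ is immediately followed by $y$ in some $w_m$, then $M(x,y)=0$;
\item[(B)] if $w_{m+1}$ ends with $x$ and $w_m$ begins with $y$, then $M(x,y)\neq 2$.
\end{enumerate}

The only zero of $C$ is in position $da$, and the zeros of $P$ are in positions $bb$, $cc$, $ca$, $dc$, $da$. Hence the words allowed by (A) are the following, where $\varnothing=b^0$ is the empty word.
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
M=C & \varnothing & c & a & d & da \\ \hline
M=P \quad (r \geq 0) & b^r & c^{r+1} & c^r a & d c^r & d c^r a
\end{array}
\end{equation}
No word is listed twice in the same row. Call the top entry of a column the \emph{type} of the words in that column.

In both matrices, the entries equal to $2$ are in positions $aa$, $ac$, $ad$, $cd$, $dd$. These are the positions $xy$ in which neither letter is $b$, and $x=a$ or $y=d$. So, for both rows of the table, (B) becomes:
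\begin{enumerate}
\item[(B$'$)] if neither $w_{m+1}$ nor $w_m$ has type $\varnothing$, then $w_{m+1}$ is not of type $a$ or $da$, and $w_m$ is not of type $d$ or $da$.
\end{enumerate}

This condition involves only the types. Therefore an element $\nu$ of $\mathcal{P}_k$ is the same thing as an element $\lambda$ of $\mathcal{C}_k$, giving the types, together with arbitrary exponents $r_1,\dots,r_k \geq 0$. By \eqref{eq:table}, $\nu$ consists of the parts of $\lambda$ and $r_m$ further parts of each size $m$, coloured $c$ if $m \in S(\lambda)$ and $b$ otherwise.

Summing over each $r_m$ gives Theorem \ref{th:four}, and setting $b=c$ gives Theorem \ref{th:main}. Taking $r_m$ as the multiplicity of $m$ in $\mu$ gives Theorem \ref{th:comb}. \qed

\begin{example}
Let $\lambda = 6_d+6_a+4_c+3_c+1_d$, and let $\mu$ have parts $6,5,5,3,2,1,1$. The table gives
$$
\begin{array}{c|cccccc}
m & 6 & 5 & 4 & 3 & 2 & 1 \\ \hline
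\text{word of } \lambda & da & \varnothing & c & c & \varnothing & d \\
r_m & 1 & 2 & 0 & 1 & 1 & 2 \\
\text{word of } \nu & dca & bb & c & cc & b & dcc
\end{array}
$$
so that $\nu = 6_d+6_c+6_a+5_b+5_b+4_c+3_c+3_c+2_b+1_d+1_c+1_c$.
\end{example}

\section{Discussion on merging colours}
\label{sec:merge}

Dousse notes in \cite{Dou} that the crystal attached to $C$ is obtained from the one attached to $P$ by merging the vertices $b$ and $c$. She asks how general this phenomenon is, and what produces the extra factor. We do not address the question for crystals, but its analogue for partitions has a simple answer.

Let $\Gamma$ be a finite graph, with loops allowed. Call a multiset of vertices \emph{independent} if no two of its members are adjacent; thus a vertex may be repeated exactly when it has no loop. Give each vertex its own variable, and let $Z_\Gamma$ be the generating function for the independent multisets.

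The next statement is an enumerative form of the notion of \emph{separation} for quadratic monomial ideals, for which see \cite[Section 3]{ABHL} and \cite{Nem}. We include a direct proof.

\begin{proposition}
\label{prop:merge}
Let $u$ and $v$ be adjacent vertices of $\Gamma$ without loops. Form $\Gamma'$ by merging them and keeping all edges, so that $uv$ becomes a loop. Give $u$, $v$ and the merged vertex the same variable $t$. Then $Z_\Gamma = Z_{\Gamma'}/(1-t)$ if and only if no independent multiset avoiding $u$ and $v$ contains both a neighbour of $u$ and a neighbour of $v$.
\end{proposition}

\begin{proof}
Fix an independent multiset $I$ avoiding $u$ and $v$. Let $\beta=1$ if $I$ contains no neighbour of $u$, and $\beta=0$ otherwise. Define $\gamma$ similarly for $v$. The ways to extend $I$ by copies of $u$ or $v$ in $\Gamma$ are generated by $1+(\beta+\gamma)t/(1-t)$. The ways to extend it by the merged vertex in $\Gamma'$ are generated by $1+\beta\gamma t$. Now
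$$(1+\beta\gamma t)-(1-t)\left(1+\frac{(\beta+\gamma)t}{1-t}\right) = t(1-\beta)(1-\gamma).$$
Hence $Z_{\Gamma'}-(1-t)Z_\Gamma$ is $t$ times the generating function for those $I$ with $\beta=\gamma=0$.
\end{proof}

Take as vertices the coloured integers of size at most $k$. Put loops at $m_a$ and $m_d$, join $m_b$ to $m_a$, $m_c$ and $m_d$, and join $(m+1)_x$ to $m_y$ whenever $P(x,y)=2$. By \eqref{eq:table} and (B$'$), the independent multisets of this graph are the elements of $\mathcal{P}_k$. After merging $m_b$ with $m_c$ for every $m$, they are the elements of $\mathcal{C}_k$.

Apart from each other, $m_b$ has the neighbours $m_a$ and $m_d$, while $m_c$ has the neighbours $(m+1)_a$ and $(m-1)_d$, when these vertices exist. Each vertex of the first pair is adjacent to each vertex of the second, and merging at other sizes does not affect this. So Proposition \ref{prop:merge} applies at every size $m$, with $t=cq^m$. In this sense Capparelli's conditions are Primc's conditions with $b$ and $c$ identified, and each factor $1-cq^m$ of $(cq;q)_k$ records one merged pair.

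\end{document}
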